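\documentclass[11pt]{article}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[only,llbracket,rrbracket]{stmaryrd}
\usepackage{hyperref}
\newtheorem{theo}{Theorem}[section]
\newtheorem{defi}[theo]{Definition}
\newtheorem{lemm}[theo]{Lemma}
\newtheorem{coro}[theo]{Corollary}
\numberwithin{equation}{section}
\newcommand{\ux}{\underline{x}}
\newcommand{\uD}{\underline{D}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\br}[2]{\llbracket #1,#2\rrbracket}

\begin{document}
\begin{center}
{\Large\bf A short proof of the relations between\\[1mm] the symmetries of Dirac operators}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
De Bie, Oste and Van der Jeugt constructed symmetries $O_A$ for a class of Dirac operators that contains the Dirac--Dunkl operator of every finite reflection group. They showed that these symmetries satisfy relations extending those of the higher rank Bannai--Ito algebra. We give a short, self-contained proof of their theorem in its full generality. When the Clifford product $e_Ae_B$ is held fixed, $O_AO_B$ is a polynomial of degree at most two in the indicator function of $A$. All the relations are read off from the even and odd parts of this polynomial.
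\end{abstract}

\section{Introduction}

The operators that commute or anticommute with a Dirac operator act on its null solutions, and the algebra they generate is a basic tool for describing these solutions. For the classical Dirac operator, this algebra contains the total angular momentum operators. For the Dirac--Dunkl operator of the group $\mathbb{Z}_2^N$, one meets the higher rank Bannai--Ito algebra~\cite{DGV}.

De Bie, Oste and Van der Jeugt~\cite{DOV} placed both cases in one framework, which comes from Wigner quantization. They take commuting elements $x_1,\dots,x_N$ and commuting elements $p_1,\dots,p_N$, and assume only that
\begin{equation}\label{wigner}
[\Delta,x_j]=2p_j,\qquad [\,|x|^2,p_j]=-2x_j,\qquad\text{where}\quad \Delta=\sum_i p_i^2,\quad |x|^2=\sum_i x_i^2 .
\end{equation}
Partial derivatives $p_i$ satisfy these conditions, and so do the Dunkl operators of any root system~\cite{Dunkl}. With Clifford generators $e_i$, one forms the Dirac operator $\uD=\sum_i p_ie_i$ and the vector variable $\ux=\sum_i x_ie_i$. The problem is then the following.
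\begin{quote}
\emph{For each list $A$ of distinct indices, construct an element $O_A$ that commutes or anticommutes with $\uD$ and $\ux$, and find the relations for interchanging $O_A$ and $O_B$.}
\end{quote}
Its solution is the main result of~\cite{DOV}: Theorem~3.7 there gives the symmetries, and Theorems~3.13--3.16 give the relations. Each of the four relations is proved by its own expansion of products of symmetries, and two of these computations fill an appendix.

Parts of this result have other proofs. For $\mathbb{Z}_2^N$, the relations are obtained in~\cite{DGV} by direct calculation and two inductions, and they are approached in~\cite{CVZ} through the universal $R$-matrix of $\mathfrak{osp}(1|2)$. Both works rely on a tensor product structure, which is lost when $[p_i,x_j]\neq0$ for some $i\neq j$. Genest, Lapointe and Vinet~\cite{GLV} write analogous symmetries as double brackets, and verify the relations for three indices by expansion.

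The work closest to ours is that of Oste~\cite{Oste}. He identifies $O_A$ with a multiple of the image of the Clifford monomial $e_A$ under the extremal projector of $\mathfrak{osp}(1|2)$, and shows that a symmetry can be moved through this projector. He goes on to derive relations, among them those for two-index and three-index symmetries listed in~\cite[Section~3.1]{CDO}. We take both the projector and this property from~\cite{Oste}, and reprove them below in a few lines.

The step we add is to consider all factorizations $z=uv$ of one Clifford monomial $z$ together. The product of the symmetries attached to $u$ and $v$ is a quadratic function of the index set of $u$, and interchanging the two factors changes the signs of some of its variables. The four relations follow at once by sorting the terms of this function by parity. The linear precursor of this quadratic dependence is visible in~\cite[(3.15)]{DOV} and~\cite[Proposition~3.7]{GLV}, but to our knowledge the parity argument is new. It needs no induction and no expansion of a product of two symmetries, and it treats lists of all lengths alike. It also makes no use of the relations between the symmetries of $\Delta$, on which the proofs in~\cite{DOV} depend.

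Section~\ref{sec:2} sets up the operators. In Section~\ref{sec:3} we construct the symmetries (Theorem~\ref{thm:sym}) and prove their relations (Theorem~\ref{thm:rel}). Section~\ref{sec:4} contains examples. The proofs quote no outside result.

\section{Laplace and Dirac operators}\label{sec:2}

We work in the setting of~\cite{DOV}.

\begin{defi}
Let $\cA$ be the unital associative algebra over $\mathbb{R}$ or $\mathbb{C}$ with generators $x_1,\dots,x_N,p_1,\dots,p_N$ and relations $[x_i,x_j]=[p_i,p_j]=0$ and~\eqref{wigner}. Fix $\epsilon=\pm1$, and let $\cC$ be the Clifford algebra with generators $e_1,\dots,e_N$ and relations $\{e_i,e_j\}=2\epsilon\delta_{ij}$. We grade $\cA\otimes\cC$ by declaring $\cA$ even and each $e_i$ odd, and we write $|y|$ for the parity of a homogeneous element $y$.
\end{defi}

Put $C_{ij}=[p_i,x_j]$ and $L_{ij}=x_ip_j-x_jp_i$. The following elementary facts also appear in~\cite{DOV}.

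\begin{lemm}\label{lem:basic}
We have $C_{ij}=C_{ji}$, and
\[
\uD^2=\epsilon\Delta,\qquad \ux^2=\epsilon|x|^2,\qquad \{\uD,\ux\}=\epsilon\sum_i\{p_i,x_i\}.
\]
In particular, these three elements commute with $\cC$.
\end{lemm}

\begin{proof}
The expression $2C_{ij}=[[\Delta,x_i],x_j]$ is symmetric in $i,j$, because $x_i$ and $x_j$ commute. The two squares follow from the commutativity of the $p_i$ and of the $x_i$. Finally, $\{\uD,\ux\}=\epsilon\sum_i\{p_i,x_i\}+\sum_{i\ne j}C_{ij}e_ie_j$, and the last sum vanishes by symmetry.
\end{proof}

A \emph{list} $A=a_1\cdots a_n$ is a sequence of distinct indices, and $e_A=e_{a_1}\cdots e_{a_n}$. In set operations we forget its order. We call $\pm e_A$ a \emph{monomial} with \emph{support} $A$. The support of a product of monomials is the symmetric difference $\triangle$ of their supports, and the square of a monomial is $\pm1$.

We encode a set $S\subset\{1,\dots,N\}$ by the signs
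\[
s_i=s_i(S)=\begin{cases}-1,& i\in S,\\ +1,& i\notin S.\end{cases}
\]
If $u$ and $v$ are monomials with supports $S$ and $T$, the Clifford relations give
\begin{equation}\label{cliff}
ue_i=(-1)^{|S|}s_i\,e_iu,\qquad uv=\chi(S,T)\,vu,\qquad \chi(S,T)=(-1)^{|S||T|-|S\cap T|}.
\end{equation}
We also write $\ux_S=\sum_{i\in S}x_ie_i$ and $\uD_S=\sum_{i\in S}p_ie_i$.

\section{Symmetries of Dirac operators}\label{sec:3}

\subsection{Symmetries}

Define linear maps $d$ and $\xi$ on $\cA\otimes\cC$ by
\[
dy=\uD\,y-(-1)^{|y|}y\,\uD,\qquad \xi y=\ux\,y-(-1)^{|y|}y\,\ux .
\]
They are odd derivations, and
\begin{equation}\label{squares}
d^2y=[\uD^2,y],\qquad \xi^2y=[\ux^2,y],\qquad (d\xi+\xi d)y=[\{\uD,\ux\},y].
\end{equation}
A \emph{symmetry} is a homogeneous element annihilated by $d$ and $\xi$. Following~\cite{GLV,Oste}, we introduce the linear map
\[
O(y)=\tfrac14\,d\xi y-\tfrac{\epsilon}{2}\,y ,
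\]
and we put $O_A=O(e_A)$. Thus $O_\emptyset=-\epsilon/2$. For any symmetry $R$, the Leibniz rule gives $d\xi(Ry)=R\,d\xi y$, so that
\begin{equation}\label{module}
O(Ry)=R\,O(y)\qquad (y\in\cA\otimes\cC).
\end{equation}
The first theorem shows that the $O_A$ are the operators of~\cite[Theorem~3.7]{DOV}.

\begin{theo}\label{thm:sym}
For every list $A$ we have
\[
\uD\,O_A=(-1)^{|A|}O_A\uD,\qquad \ux\,O_A=(-1)^{|A|}O_A\ux .
\]
Moreover, $O_A=Q(A)e_A$, where
\begin{equation}\label{Q}
Q(S)=\frac14\sum_{i,j=1}^N(1-s_j)\big(p_ix_j\,e_ie_j+s_i\,x_jp_i\,e_je_i\big)-\frac\epsilon2 .
\end{equation}
Equivalently,
\begin{align}
O_A&=\tfrac12\big(\uD\,\ux_Ae_A-e_A\ux_A\uD-\epsilon e_A\big)\label{form1}\\
&=\tfrac12\big(e_A\uD_A\,\ux-\ux\,\uD_Ae_A-\epsilon e_A\big)\label{form2}\\
&=\tfrac12\Big(-\epsilon+\sum_{j\in A}\ \sum_{i\notin A\setminus\{j\}}C_{ij}e_ie_j-2\sum_{\{i,j\}\subset A}L_{ij}e_ie_j\Big)e_A .\label{form3}
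\end{align}
\end{theo}

\begin{proof}
Let $c=e_A$. By~\eqref{wigner} we have $[\Delta,\ux]=2\uD$ and $[\,|x|^2,\uD]=-2\ux$. Together with Lemma~\ref{lem:basic} and~\eqref{squares}, this gives
\[
d\xi c=-\xi dc,\qquad d^2\xi c=\epsilon[\Delta,\xi c]=2\epsilon\,dc,\qquad \xi^2dc=\epsilon[\,|x|^2,dc]=-2\epsilon\,\xi c .
\]
Hence $dO_A=\frac14d^2\xi c-\frac\epsilon2dc=0$ and $\xi O_A=-\frac14\xi^2dc-\frac\epsilon2\xi c=0$, which is the first claim.

By~\eqref{cliff}, $\xi c=\sum_j(1-s_j)x_je_jc=2\ux_Ac$, where $s_j=s_j(A)$. Therefore
\[
O_A=\tfrac12\big(\uD\,\ux_Ac+(-1)^{|A|}\ux_Ac\,\uD-\epsilon c\big).
\]
In the middle term, moving $c$ to the right gives $O_A=Q(A)c$, and moving it to the left gives~\eqref{form1}. The same step applied to $O_A=-\frac14\xi dc-\frac\epsilon2c$, with $dc=2\uD_Ac$, gives~\eqref{form2}.

For~\eqref{form3}, note that only $j\in A$ contributes to $Q(A)$. The bracket in~\eqref{Q} equals $C_{ij}e_ie_j$ when $i=j$ or $i\notin A$. For a pair $\{i,j\}\subset A$, the two brackets add up to $(\{p_i,x_j\}-\{p_j,x_i\})e_ie_j=-2L_{ij}e_ie_j$, since $C_{ij}=C_{ji}$.
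\end{proof}

\subsection{Symmetry algebra}

For lists $A,B,C$ we write $O_{A,B}=O(e_Ae_B)$ and $O_{A,B,C}=O(e_Ae_Be_C)$. For monomials $u,v$ with supports $S,T$, we put
\[
\br{O(u)}{O(v)}_\pm=O(u)O(v)\pm\chi(S,T)\,O(v)O(u).
\]
By~\eqref{form1} and linearity, these notations agree with those of~\cite{DOV}.

Fix a monomial $z$ with support $Z$, and define functions of a subset $S\subset\{1,\dots,N\}$ by
\[
F(S)=O\big(Q(S)z\big),\qquad F_\pm(S)=F(S)\pm F(S\triangle Z).
\]
Formula~\eqref{Q} has degree at most two in the scalars $s_i$. Since $O$ is linear and $s_i^2=1$, it follows that
\begin{equation}\label{poly}
F(S)=f+\sum_if_i\,s_i+\sum_{i<j}f_{ij}\,s_is_j ,
\end{equation}
with coefficients in $\cA\otimes\cC$ that do not depend on $S$. We shall never need their values.

\begin{lemm}\label{lem:key}
If $z=uv$ with monomials $u,v$, and $u$ has support $S$, then
\[
F(S)=O(u)O(v),\qquad F_\pm(S)=\br{O(u)}{O(v)}_\pm .
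\]
\end{lemm}

\begin{proof}
By Theorem~\ref{thm:sym}, $O(u)=Q(S)u$ is a symmetry. So~\eqref{module} gives
\[
O(u)O(v)=O\big(O(u)v\big)=O\big(Q(S)uv\big)=F(S).
\]
The support of $v$ is $T=S\triangle Z$. Applying the same identity to the factorization $z=(\chi(S,T)v)\,u$, we get $F(S\triangle Z)=\chi(S,T)\,O(v)O(u)$.
\end{proof}

We can now prove the relations, which are Theorems~3.13--3.16 of~\cite{DOV}.

\begin{theo}\label{thm:rel}
Let $A$ and $B$ be lists, and let $J$ be the set $A\cap B$, listed in any order. In $\cA\otimes\cC$ we have
\begin{equation}\label{plus}
\br{O_A}{O_B}_+=\epsilon\,O_{A,B}+(e_J)^2\,\br{O_{A,J}}{O_{J,B}}_++(e_J)^2\,\br{O_J}{O_{J,A,B}}_+ .
\end{equation}
If $A\cap B=\emptyset$ or $A\subset B$, then
\begin{equation}\label{minus}
\br{O_A}{O_B}_-=\epsilon\sum_{a\in A}\br{O_a}{O_{a,A,B}}_- .
\end{equation}
Finally,
\begin{equation}\label{cyclic}
\sum_{a\in A}\br{O_a}{O_{a,A}}_-=0 .
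\end{equation}
\end{theo}

\begin{proof}
Take $z=e_Ae_B$, so that $Z=A\triangle B$. Put $I=A\setminus B$ and $\eta=(e_J)^2=\pm1$. Then $A=I\cup J$, with $I$ inside $Z$ and $J$ outside $Z$. Lemma~\ref{lem:key} gives the following values.
\[
\renewcommand{\arraystretch}{1.25}
\begin{array}{c|c|c}
S&\text{factorization of }z&F_\pm(S)\\\hline
A&e_A\cdot e_B&\br{O_A}{O_B}_\pm\\
I&e_Ae_J\cdot\eta\,e_Je_B&\eta\,\br{O_{A,J}}{O_{J,B}}_\pm\\
J&e_J\cdot\eta\,e_Jz&\eta\,\br{O_J}{O_{J,A,B}}_\pm\\
\{a\}&e_a\cdot\epsilon\,e_az&\epsilon\,\br{O_a}{O_{a,A,B}}_\pm\\
\emptyset&1\cdot z&F_+(\emptyset)=-\epsilon\,O_{A,B},\quad F_-(\emptyset)=0
\end{array}
\]
Replacing $S$ by $S\triangle Z$ changes the sign of $s_i$ exactly when $i\in Z$. So $\frac12F_+$ consists of the terms of~\eqref{poly} with zero or two variables from $Z$, and $\frac12F_-$ consists of the terms with exactly one.

No term of $F_+$ contains both a variable from $Z$ and one from outside $Z$. Thus $F_+(S)$ is a function of $S\cap Z$ plus a function of $S\setminus Z$, and hence
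\[
F_+(I\cup J)+F_+(\emptyset)=F_+(I)+F_+(J).
\]
By the table, this is~\eqref{plus}.

Each term of $F_-$ contains one variable from $Z$ and at most one from outside $Z$. If $A\cap B=\emptyset$, then $A$ lies inside $Z$, and if $A\subset B$, then $A$ lies outside $Z$. In both cases, each term contains at most one variable from $A$. On subsets of $A$, the function $F_-$ is therefore affine in the $s_a$. As $F_-(\emptyset)=0$, we obtain
\[
F_-(A)=\sum_{a\in A}F_-(\{a\}).
\]
By the table, this is~\eqref{minus}. For $B=\emptyset$ its left-hand side vanishes, which gives~\eqref{cyclic}.
\end{proof}

The same argument extends~\eqref{minus} to arbitrary lists.

\begin{coro}\label{cor}
For any lists $A,B$, with $I=A\setminus B$ and $J=A\cap B$,
\begin{align*}
\br{O_A}{O_B}_-={}&\epsilon(1-|J|)\sum_{i\in I}\br{O_i}{O_{i,A,B}}_-+\epsilon(1-|I|)\sum_{j\in J}\br{O_j}{O_{j,A,B}}_-\\
&-\sum_{i\in I}\sum_{j\in J}\br{O_{ij}}{O_{ij,A,B}}_- .
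\end{align*}
\end{coro}

\begin{proof}
Substitute $s_k=1-2t_k$, where $t$ is the indicator function of $S$. The description of $F_-$ above shows that
\[
F_-(S)=\sum_{k\in S}\alpha_k+\sum_{i\in S\cap Z}\ \sum_{j\in S\setminus Z}\beta_{ij},
\]
and necessarily $\alpha_k=F_-(\{k\})$ and $\beta_{ij}=F_-(\{i,j\})-\alpha_i-\alpha_j$. Take $S=A$, and evaluate $F_-(\{i,j\})$ by Lemma~\ref{lem:key} with $z=e_{ij}\cdot(-e_{ij}z)$.
\end{proof}

\section{Examples}\label{sec:4}

\noindent\textbf{Example 4.1.} Let $i,j,k,l$ be distinct. Relation~\eqref{cyclic} for $A=ijk$ and relation~\eqref{plus} for $A=ij$, $B=ki$ read
\begin{gather*}
[O_{ij},O_k]+[O_{jk},O_i]+[O_{ki},O_j]=0,\\
[O_{ij},O_{ki}]=O_{jk}+\epsilon[O_j,O_k]+\{O_i,O_{ijk}\}.
\end{gather*}
Relation~\eqref{minus} for $A=ij$, $B=kl$, followed by~\eqref{cyclic} for $A=ijkl$, gives
\[
[O_{ij},O_{kl}]=\{O_i,O_{jkl}\}-\{O_j,O_{ikl}\}=\{O_l,O_{ijk}\}-\{O_k,O_{ijl}\}.
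\]
These are the relations of~\cite[Theorems~3.11 and~3.12]{DOV}. For $p_i=\partial/\partial x_i$, formula~\eqref{form3} gives $O_i=0$, and they reduce to the relations of $\mathfrak{so}(N)$.

Corollary~\ref{cor} for $A=ijk$, $B=ijl$ gives
\[
\{O_{ijk},O_{ijl}\}=\{O_k,O_l\}+\epsilon\{O_{ik},O_{il}\}+\epsilon\{O_{jk},O_{jl}\}.
\]
For $\epsilon=1$, this is one of the relations listed in~\cite[Section~3.1]{CDO}.

\medskip
\noindent\textbf{Example 4.2.} Let $p_i=\partial/\partial x_i+\mu_ix_i^{-1}(1-r_i)$ be the Dunkl operators of $\mathbb{Z}_2^N$, where $r_i$ changes the sign of $x_i$. Put $r_S=\prod_{i\in S}r_i$ and $\Gamma_S=\epsilon\,Q(S)r_S$. Then $\Gamma_\emptyset=-\frac12$, and $\Gamma_{\{i\}}=\mu_i$ because $C_{ij}=\delta_{ij}(1+2\mu_ir_i)$.

Each $r_ie_i$ anticommutes with all $x_je_j$ and $p_je_j$, and so commutes with every $\Gamma_T$. For a monomial $u$ with support $S$ we have $O(u)=\epsilon\,\Gamma_S\,r_Su$, and Lemma~\ref{lem:key} becomes
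\[
F(S)=\Gamma_S\,\Gamma_{S\triangle Z}\;r_Zz .
\]
We cancel the invertible factor $r_Zz$ in the two identities for $F_\pm$ from the proof of Theorem~\ref{thm:rel}. The identity for $F_-$ shows that $\Gamma_A$ and $\Gamma_B$ commute when $A,B$ are disjoint or nested. The identity for $F_+$ then gives
\[
\{\Gamma_A,\Gamma_B\}=\Gamma_{A\triangle B}+2\,\Gamma_{A\setminus B}\Gamma_{B\setminus A}+2\,\Gamma_{A\cap B}\Gamma_{A\cup B}.
\]
These are the higher rank Bannai--Ito relations of~\cite[Proposition~4]{DGV}.

\section{Summary and outlook}

The relations of De Bie, Oste and Van der Jeugt rest on two facts: the map $O$ commutes with left multiplication by symmetries, and $O_Ae_A^{-1}$ has degree at most two in the signs that encode $A$. Conditions~\eqref{wigner} are needed only to construct the symmetries. In particular, the proof covers the Dunkl operators of all root systems and all multiplicity functions.

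As in~\cite{DOV}, we do not claim that these relations form a presentation of the symmetry algebra. That is a separate problem, studied in~\cite{CDO2} for the even subalgebra in the undeformed case. It would be interesting to know whether the higher relations found there can also be obtained from a degree bound of the kind used here.

\end{document}
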